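\documentclass[aps,pra,notitlepage,amsmath,amssymb]{revtex4-1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\td}{\mathrm{d}}

\begin{document}

\title{Exact local shortcuts to adiabaticity for arbitrary driving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shortcuts to adiabaticity are most useful when they require only a time-dependent potential, and when the same potential serves every initial state. Exact protocols of this kind are known for scale-invariant driving, whereas the known potentials for general driving are approximate or tailored to particular states. We prove that scale invariance is not needed. For a quantum particle in a smooth, arbitrarily driven trap, in any dimension and for any duration, there is a smooth repulsive auxiliary potential that takes every initial eigenstate exactly to the corresponding final one. In fact, every unitary operator is the propagator of such a potential. The proof shows that fields applied outside a ball approximate an entire open set of evolutions, so that all errors can be removed by corrections that recede to infinity. The result extends to ideal quantum gases and to the Tonks-Girardeau gas. It is an existence theorem and gives no bound on the strength of the potential.
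\end{abstract}

\maketitle

\section{Introduction}

Trapped atoms and ions are moved, compressed and split by reshaping the potential that confines them. A slow change preserves the populations of the energy levels, while a fast one generally leaves the system excited. Shortcuts to adiabaticity (STA) aim to obtain the outcome of the slow process at finite speed \cite{review}.

Counterdiabatic driving solves this problem in principle \cite{demirplak,berry}. If $H_0(t)$ has eigenstates $\ket{n(t)}$, then adding
\begin{equation}
\label{cd}
H_1(t)=i\hbar\sum_n\big(\ket{\partial_t n}\bra{n}-\langle n|\partial_t n\rangle\,\ket{n}\bra{n}\big)
\end{equation}
removes all transitions between them. This operator is not a function of position, however, and is hard to implement. Building on Refs.~\cite{jarzynski,campo}, Deffner, Jarzynski and del Campo \cite{DJC} showed that it can be replaced by a potential when the driving is scale-invariant, that is, when the trap has the form $U_0[(q-f)/\gamma]/\gamma^2$. The required potential is
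\begin{equation}
\label{djc}
V(q,t)=-\frac{m}{2}\frac{\ddot\gamma}{\gamma}(q-f)^2-m\ddot f\cdot q\,.
\end{equation}
This protocol is local, it is exact, and it does not depend on the state. Its drawback is that the trap must keep its shape.

Methods for traps of changing shape give up one of these three properties. Exact counterdiabatic terms for integrable families of potentials involve the momentum \cite{okuyama}, and variational local terms are approximate \cite{sels}. The fast-forward potential \cite{masuda,torrontegui} is designed for a single state and is generically singular at its nodes \cite{flow}. A classical version transports one chosen energy shell \cite{JDPS}. Its semiclassical counterpart handles excited states without singularities, but it is approximate and depends on the level \cite{patra}. Driving potentials that realize a prescribed oscillator Hamiltonian have been constructed perturbatively \cite{guo,xu}.

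Control theory has addressed related questions with finitely many control amplitudes, a setting in which exact control faces a general obstruction \cite{BMS}. Approximate control is known for any finite number of states in long times \cite{boscain}, and between arbitrary states in short times \cite{BP1,BP2}. Exact control has been obtained in one dimension, for finitely many states in long times \cite{morancey} and for one state in short times \cite{nersesyan}. For infinitely many states it is known in projection \cite{duca}, and for one state in higher dimensions it is known in infinite time \cite{NN}. To our knowledge, no result transfers a complete basis exactly, by a potential, between two arbitrary traps.

The purpose of this paper is to show that such a potential exists, however short the process and whatever the dimension. It can be chosen smooth, nonnegative, and of compact support at each instant. More generally, every unitary operator is the exact propagator of a potential of this kind. The central observation is that a fast particle does not remain in a bounded region. Up to a small error, therefore, only a finite-dimensional space of states is hidden from fields applied outside a ball. This allows one to correct an approximate protocol again and again with fields placed farther and farther out, so that the corrections add up to a smooth potential.

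We state the result and collect two tools in Sec.~\ref{sec:setup}. In Sec.~\ref{sec:lens} we generate arbitrary operations outside a ball, and in Sec.~\ref{sec:ext} we use them to control its interior. The exact protocol is assembled in Sec.~\ref{sec:eng}. Section~\ref{sec:trap} applies it to STA in arbitrary traps, Sec.~\ref{sec:multi} treats many particles, and Sec.~\ref{sec:con} concludes. Three technical arguments are given in the appendices.

\section{Local driving of a complete set of states\label{sec:setup}}

We set $\hbar=m=1$ and consider a particle in $d\ge1$ dimensions,
\begin{equation}
H_0(t)=\frac{p^2}{2}+U(q,t)\,,\qquad 0\le t\le\tau\,,
\end{equation}
where $U$ is real and smooth on $\R^d\times[0,\tau]$. We require only that the unassisted process be well defined. Precisely, $H_0$ is called \emph{admissible} if there is a unitary propagator $T_0(t,s)$, strongly continuous on $[0,\tau]^2$, such that every $T_0(t,s)\psi$ solves the Schr\"odinger equation in the sense of distributions. Any two smooth confining traps can be joined by an admissible $H_0(t)$, as shown in appendix \ref{app:adm}. When a bounded potential $V$ is added, the Dyson series gives a propagator $T_V(t,s)$ with the same properties. We write $C_c^\infty$ for smooth functions of compact support.

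Our goal is the following statement.

\medskip
\noindent\textbf{Main result.} \emph{Let $H_0(t)$ be admissible on $[0,\tau]$, and let $S$ be any unitary operator on $L^2(\R^d)$. There is a smooth function $V$ on $\R^d\times\R$ with these properties:}
\begin{enumerate}
\item[(i)] \emph{$V\ge0$, and $V=0$ for $t\le0$ and for $t\ge\tau$.}
\item[(ii)] \emph{For each $t'<\tau$, the restriction of $V$ to $t\le t'$ has compact support.}
\item[(iii)] \emph{$T_V(t,0)\psi\to S\psi$ in norm as $t\uparrow\tau$, for every $\psi\in L^2(\R^d)$.}
\item[(iv)] \emph{If $\zeta\in C_c^\infty(\R^d)$ is real and equals one near the origin, the propagators from $0$ to $\tau$ of the truncated potentials $\zeta(q/\ell)V(q,t)$ converge strongly to $S$ as $\ell\to\infty$.}
\end{enumerate}

By (ii), the evolution is unambiguous for $t<\tau$. By (iii), it extends continuously to the final time, with $T_V(\tau,0)=S$. Property (iv) says that the same operator is obtained by cutting off the potential at large distances and then removing the cutoff.

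Our first tool compares exact and approximate solutions. Let $H(t)$ be $H_0(t)$ plus a bounded potential, with propagator $T$. Let $\phi(q,t)$ be smooth and supported in a fixed ball. Every solution $\psi(t)$ obeys $\frac{\td}{\td t}\langle\phi|\psi\rangle=\langle\dot\phi+iH\phi|\psi\rangle$. Integrating, and taking the supremum over normalized solutions, we find
\begin{equation}
\label{comp}
\|T(t,s)\phi(s)-\phi(t)\|\le\Big|\int_s^t\td r\,\big\|(i\partial_r-H(r))\phi(r)\big\|\Big|\,.
\end{equation}
Only the potential on the support of $\phi$ enters this bound. If $\phi$ is instead a smooth solution for another Hamiltonian $\tilde H$ with the same kinetic term, we apply Eq.~\eqref{comp} to $\zeta\phi$, where $\zeta\in C_c^\infty(\R^d)$. The integrand is then given by
\begin{equation}
\label{cut}
(i\partial_t-H)(\zeta\phi)=\zeta(\tilde H-H)\phi+\nabla\zeta\cdot\nabla\phi+\tfrac12(\Delta\zeta)\phi\,.
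\end{equation}

Our second tool consists of standard facts about operator limits \cite{RS}. The contractions, or operators of norm at most one, form a compact metrizable set under weak convergence, that is, convergence of all matrix elements. Multiplication is weakly continuous in each factor separately. If contractions $A_n$ converge weakly to $A$ and $X_n$ converge strongly to $X$, then $A_nX_n\to AX$ weakly. On the group $\UU$ of unitary operators, weak and strong convergence coincide. With this topology $\UU$ is a topological group, and
\begin{equation}
\dist(A,B)=\sum_n2^{-n}\big[\|(A-B)e_n\|+\|(A^\dagger-B^\dagger)e_n\|\big]
\end{equation}
is a complete metric for it, where $\{e_n\}$ is an orthonormal basis. Open sets and limits in $\UU$ refer to this topology unless the operator norm is mentioned. Finally, the unitaries that differ from the identity by an operator of finite rank are dense in $\UU$. Indeed, the restriction of $S$ to a finite-dimensional subspace $\mc{E}$ extends to a unitary of $\mc{E}+S\mc{E}$.

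\section{Arbitrary impulses from phase masks and lenses\label{sec:lens}}

Let $\Omega$ be either all of space or the exterior $\{|q|>R\}$ of a ball. We denote by $\mc{R}(t,s)$ the weak closure of the set of propagators $T_V(t,s)$ with $V\ge0$ and $V\in C_c^\infty(\Omega\times(s,t))$. Its elements are contractions. They need not be unitary, since amplitude that acquires a diverging momentum drops out of weak limits. Concatenating protocols gives
\begin{equation}
\label{concat}
\mc{R}(t,r)\,\mc{R}(r,s)\subset\mc{R}(t,s)\,,\qquad s<r<t\,.
\end{equation}

We call a contraction $A$ an \emph{impulse} if $A\mc{R}(t,s)\subset\mc{R}(t,s)$ for all $s<t$. Products and weak limits of impulses are impulses. A similar semigroup of unitaries is used in Ref.~\cite{BP2}. To show that $A$ is an impulse, it suffices to find, for each $t>0$, operators $A_n\in\mc{R}(t,t-\delta_n)$ with $\delta_n\to0$ that converge weakly to $A$. Indeed, for a fixed $V$ as above and large $n$, the product $A_nT_V(t-\delta_n,s)$ lies in $\mc{R}(t,s)$, and it converges weakly to $AT_V(t,s)$.

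\paragraph*{Phase masks}
Take $h\ge0$ in $C_c^\infty(\Omega)$ and $V=h(q)\beta_n(t')$, where $\beta_n\ge0$ is smooth, has unit integral, and is supported in $(t-1/n,t)$. For $\phi\in C_c^\infty(\R^d)$, we apply Eq.~\eqref{comp} to $\exp(-ih\int^{t'}\beta_n)\phi$. The integrand is bounded independently of $n$, so $T_V(t,t-1/n)\to e^{-ih}$ strongly. Hence $e^{-ih}$ is an impulse. Phases matter only modulo $2\pi$, and we may take limits almost everywhere. Thus multiplication by any measurable function of modulus one, equal to one outside $\Omega$, is an impulse. We call it a mask.

Masks also imitate potentials of either sign. Let $Y(q,t)$ be real, bounded, zero for $q\notin\Omega$, and continuous in $t$ in the supremum norm. Then
\begin{equation}
\label{signed}
T_Y(t,s)\in\mc{R}(t,s)\,.
\end{equation}
To see this, divide $[s,t]$ into steps of length $\delta$ and form the ordered product of the factors $e^{-i\delta Y(t_k)}T_0(t_k,t_{k-1})$, which lies in $\mc{R}(t,s)$. In the interaction picture, this product is generated by a step-function approximation of the bounded, strongly continuous operator $T_0(r,0)^\dagger Y(r)T_0(r,0)$. Its Dyson series therefore converges strongly, term by term, to that of $T_Y$ as $\delta\to0$.

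\paragraph*{A pair of lenses}
In optics, masks and Fourier transforms generate all unitary transformations of a pixelated beam \cite{morizur}. We need a continuum version that uses only the region $\Omega$ and leaves the remaining space undisturbed. The Fourier transform will be supplied by a lens, which induces the scale-invariant contraction $\gamma=1-\kappa t$. Fast dilations were used for control in Ref.~\cite{BP1}.

Choose a point $c$ with $|c|>R$, put $x=q-c$, and define
\begin{equation}
D=\{q:\ |q-c|<2|c|,\ |q|>R,\ |2c-q|>R\}\,.
\end{equation}
If $\Omega=\R^d$, the last two conditions are dropped. The open set $D\subset\Omega$ is bounded, contains $c$, has a boundary of measure zero, and is invariant under the inversion $\mc{I}:x\mapsto-x$. Any compact subset of $\Omega$ lies in $D$ once $|c|$ is large enough. Let $\Pi$ be multiplication by the indicator function $1_D$, and let $\sigma$ be a real, bounded, smooth function. For real $\epsilon$ we introduce the masks
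\begin{equation}
L_\kappa=e^{-i\kappa x^2/2}\,\Pi+1-\Pi\,,\qquad M_\kappa=i^d\,e^{i\epsilon\sigma(\kappa x)}\,\Pi+1-\Pi\,.
\end{equation}
With $r_k=t-k/\kappa$, the sequence
\begin{equation}
A_\kappa=L_\kappa\,T_0(r_0,r_1)\,M_\kappa\,T_0(r_1,r_2)\,L_\kappa\,T_0(r_2,r_3)
\end{equation}
belongs to $\mc{R}(t,t-3/\kappa)$. We compute its weak limit as $\kappa\to\infty$.

Each factor $T_0$ tends strongly to the identity, so the rightmost one can be dropped. The masks fix any $\phi$ supported outside $D$, and for such $\phi$ both $A_\kappa\phi$ and $A_\kappa^\dagger\phi$ tend to $\phi$. It remains to consider matrix elements between functions $\chi,\phi\in C_c^\infty(D)$. Appendix \ref{app:lens} shows that the trap has no effect during the focusing, so that
\begin{equation}
\label{focus}
\begin{split}
T_0(r_1,r_2)L_\kappa\phi&=(\kappa/i)^{d/2}\,e^{i\kappa x^2/2}\,\hat\phi(\kappa x)+o(1)\,,\\
T_0(r_1,r_0)L_\kappa^\dagger\chi&=(i\kappa)^{d/2}\,e^{-i\kappa x^2/2}\,\hat\chi(-\kappa x)+o(1)\,.
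\end{split}
\end{equation}
Here the hat denotes the unitary Fourier transform in $x$, $i^{1/2}=e^{i\pi/4}$, and the errors are measured in $L^2$. Both functions concentrate at $c\in D$, so $\Pi$ may be replaced by one in $M_\kappa$. Substituting $k=\kappa x$ gives
\begin{equation}
\bra{\chi}A_\kappa\ket{\phi}=\int\td k\;\hat\chi(-k)^*\,e^{ik^2/\kappa}\,e^{i\epsilon\sigma(k)}\,\hat\phi(k)+o(1)\;\longrightarrow\;\bra{\chi}\mc{I}\,e^{i\epsilon\sigma(p)}\ket{\phi}\,.
\end{equation}
Therefore $Z_\epsilon=\Pi\,\mc{I}\,e^{i\epsilon\sigma(p)}\Pi+1-\Pi$ is an impulse. So is
\begin{equation}
\label{zeno}
Z_0Z_\epsilon=\Pi\,e^{i\epsilon\sigma(p)}\,\Pi+1-\Pi\,.
\end{equation}

\paragraph*{Phase gates on a single state}
Let $\sigma(p)$ be convolution with a real, even function in $C_c^\infty(\R^d)$ that equals one on the ball of radius $4|c|$. The kernel of $\Pi\sigma(p)\Pi$ is then equal to one on $D\times D$. Equation~\eqref{zeno} becomes
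\begin{equation}
\label{rankone}
Z_0Z_\epsilon=1+i\epsilon\ket{1_D}\bra{1_D}+O(\epsilon^2)\,,
\end{equation}
where the remainder is bounded in operator norm.

Let $u$ be any measurable function that vanishes outside $D$ and satisfies $|u|\le1$. On $D$ we write $u=(v_++v_-)/2$, where $v_\pm=\exp(i\arg u\pm i\arccos|u|)$. Let $u_n$ equal $v_\pm$ on $D$, according to the sign of $\sin nq_1$, and let it vanish elsewhere. Then $u_n\to u$ weakly in $L^2$. Conjugating Eq.~\eqref{rankone} by the mask $u_n+1-\Pi$ replaces $1_D$ by $u_n$ and leaves the norm of the remainder unchanged. A weak limit point of these impulses has the form $1+i\epsilon\ket{u}\bra{u}+O(\epsilon^2)$.

As in quantum Zeno dynamics \cite{facchi}, we now take $\epsilon=\alpha/n$ and repeat the operation $n$ times. The product converges in norm to $\exp(i\alpha\ket{u}\bra{u})$, which is thus an impulse for every real $\alpha$. By density, the same holds for every $u\in L^2(\Omega)$. By the spectral theorem, products of these gates include all unitaries of $L^2(\Omega)$ that differ from the identity by an operator of finite rank, and those are dense.

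We have obtained our first intermediate result: \emph{every unitary operator that acts as the identity on functions supported outside $\Omega$ is an impulse.} For $\Omega=\R^d$, it says that any $S\in\UU$ can be approximated in any time. The rest of the proof removes the error.

\section{Controlling the interior of the trap from outside\label{sec:ext}}

Steering a region by acting on its surroundings has been studied for spin systems and cellular automata \cite{burgarth,janzing}. We need a different property: a given short protocol should be able to correct \emph{every} sufficiently small error. Here ``small'' refers to the topology of $\UU$, which constrains only finitely many states.

Fix an interval $[s,s']\subset[0,\tau]$, a radius $R$, an integer $k$, and an open neighborhood $\mc{N}\subset\UU$ of $T_0(s',s)$. Let $\Omega=\{|q|>R\}$, and let $P$ be the projection onto functions supported in $|q|\le R$.

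\paragraph*{Choice of the background}
Take $\eta\in C_c^\infty(\R^d)$ with $0\le\eta\le1$ and $\eta=1$ for $|q|\le R$. Let the constant $C$ bound $U$ from above on the support of $\eta$. Take also $\beta\ge0$ in $C_c^\infty((s,s'))$, equal to one on an interval that contains six instants $t_1<\dots<t_6$. For $\mu\ge0$ we define
\begin{equation}
W=\mu\,\beta(t)\,\eta(q)\,[C-U(q,t)]\ge0\,,\qquad \tilde U=(1-\mu)\,\eta\,U+\mu C\,.
\end{equation}
For $|q|\le R$ and $t_1\le t\le t_6$ we have $U+W=\tilde U$. Let $\tilde T$ be the propagator of $p^2/2+\tilde U$, and put
\begin{equation}
B=T_W(s',t_6)\,\tilde T(t_6,t_1)\,T_W(t_1,s)\,,\qquad P_a=\tilde T(t_a,t_1)^\dagger\,P\,\tilde T(t_a,t_1)\,.
\end{equation}
The range $\mc{L}_a$ of $P_a$ consists of the states that lie inside the ball at time $t_a$. It has infinite dimension. Appendix \ref{app:ind} shows that, for fixed instants and all $\mu$ outside a set without accumulation points,
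\begin{enumerate}
\item[(a)] $P_aP_b$ is compact for $a\ne b$;
\item[(b)] there is $c_0>0$ such that $\|\sum_a\psi_a\|^2\ge c_0\sum_a\|\psi_a\|^2$ whenever $\psi_a\in\mc{L}_a$.
\end{enumerate}
The only purpose of the weak potential $W$ is to avoid the exceptional values of $\mu$.

For $\mu=0$, the operator $B$ tends to $T_0(s',s)$ as $t_6\downarrow t_1$. Moreover, $B$ is norm continuous in $\mu$. We can therefore choose first the instants and then a small $\mu>0$ such that (a) and (b) hold, $B\in\mc{N}$, and $\|W\|_{C^k}\le2^{-k}$. The last norm is the largest absolute value of $W$ and its derivatives up to order $k$.

In the rest of this section, the sets $\mc{R}$ refer to the admissible Hamiltonian $H_0+W$. We claim that
\begin{equation}
\label{open}
\tilde T(t_{a+1},t_a)\in\mc{R}(t_{a+1},t_a)\,.
\end{equation}
Indeed, the bounded potential $Y=(\tilde U-U-W)1_{|q|<\ell}$ vanishes for $|q|\le R$, so Eq.~\eqref{signed} applies to it. When it is added, the total potential equals $\tilde U$ for $|q|<\ell$. All derivatives of $\tilde U$ are bounded, so $\phi(t)=\tilde T(t,t_a)\phi$ is smooth and has bounded kinetic energy for $\phi\in C_c^\infty$. With a cutoff $\zeta(q/\ell)$ supported in $|q|<\ell$, the right side of Eq.~\eqref{cut} is $O(1/\ell)$. Letting $\ell\to\infty$ in Eq.~\eqref{comp} proves the claim.

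At each instant $t_a$ we now insert an arbitrary unitary $g$ with $gP=P$. These are impulses by Sec.~\ref{sec:lens}. Let $G_a$ be the group of unitaries with $gP_a=P_a$. Moving all factors $\tilde T$ to the left, we obtain from Eqs.~\eqref{concat} and \eqref{open}
\begin{equation}
\label{six}
T_W(s',t_6)\,\tilde T(t_6,t_1)\;G_6G_5G_4G_3G_2G_1\;T_W(t_1,s)\subset\mc{R}(s',s)\,.
\end{equation}
We next show that the closure of $G_6\cdots G_1$ contains an open neighborhood of the identity in $\UU$.

\paragraph*{Three impulses correct any error of small norm}
By (b), the sum $\mc{L}_4+\mc{L}_5+\mc{L}_6$ is closed. The Hilbert space is the direct sum of these three subspaces and their common orthogonal complement, and the associated oblique projections $\Lambda_4,\Lambda_5,\Lambda_6,\Lambda_0$ are bounded. They add up to the identity, and $\Lambda_aP_j=0$ for $j\in\{4,5,6\}$ and $a\ne j$. Any bounded self-adjoint operator can be written as
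\begin{equation}
X=\sum_{a,b\in\{0,4,5,6\}}\Lambda_a^\dagger X\Lambda_b\,.
\end{equation}
To each unordered pair $\{a,b\}$ we assign an index $j\in\{4,5,6\}$ that differs from $a$ and $b$, and we collect the corresponding terms in $X_j$. Then $X=X_4+X_5+X_6$. Each $X_j$ is self-adjoint, is a bounded linear function of $X$, and satisfies $X_jP_j=0$. Hence $e^{iX_j}\in G_j$.

The map $X\mapsto-i\ln(e^{iX_6}e^{iX_5}e^{iX_4})$ is smooth near zero in the Banach space of bounded self-adjoint operators, and its derivative at zero is the identity. By the inverse function theorem there is $\rho\in(0,1)$ such that
\begin{equation}
\label{norm}
S\in\UU\,,\quad\|S-1\|<\rho\quad\Longrightarrow\quad S\in G_6G_5G_4\,.
\end{equation}

\paragraph*{Three more impulses handle the fast states}
We will use the following estimate for a unitary $u$ and $\delta<1/2$:
\begin{equation}
\label{near}
\|(u-1)P_a\|\le\delta\quad\Longrightarrow\quad\|u-g\|\le4\delta\ \text{ for some }g\in G_a\,.
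\end{equation}
To prove it, put $P_a^\perp=1-P_a$ and $v=P_a+P_a^\perp uP_a^\perp$. Then $u-v=(u-1)P_a+P_a(u-1)P_a^\perp$. Since $\|P_a(u-1)\|=\|(u-1)P_a\|$, we have $\|u-v\|\le2\delta<1$. Thus $v$ is invertible, and its polar factor $g=v|v|^{-1}$ belongs to $G_a$ and satisfies $\|g-v\|\le2\delta$.

Now fix $0<\varepsilon<\rho/20$. By (a), there is an orthogonal decomposition $\mc{L}_2=\mc{E}\oplus\mc{F}$, with $\mc{E}$ of finite dimension, such that
\begin{equation}
\|P_{\mc{F}}P_1\|\le\varepsilon\,,\qquad\|P_{\mc{F}}P_3\|\le\varepsilon\,.
\end{equation}
The states in $\mc{F}$ are inside the ball at $t_2$, but almost entirely outside it at $t_1$ and $t_3$. The set
\begin{equation}
\mc{O}=\{S\in\UU:\ \|(S-1)P_{\mc{E}}\|<\varepsilon\}
\end{equation}
is an open neighborhood of the identity. Take $S\in\mc{O}$ with $S-1$ of finite rank. By (b), the closed subspace $\mc{L}_1+\mc{L}_2+\mc{L}_3$ meets $\mc{L}_4$ only in zero, so it has infinite codimension. Therefore
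\begin{equation}
\mc{A}=(\mc{L}_1+\mc{L}_2+\mc{L}_3)^\perp\cap\ker(S-1)
\end{equation}
has infinite dimension, as does $\mc{F}$. Let $w=w^\dagger=w^{-1}$ be a unitary that exchanges $\mc{F}$ and $\mc{A}$ and fixes all vectors orthogonal to both, including those of $\mc{E}$. Then
\begin{equation}
\begin{split}
\|(w-1)P_a\|&=\|(w-1)P_{\mc{F}}P_a\|\le2\varepsilon\,,\qquad a=1,3\,,\\
\|(wSw-1)P_2\|&=\|(S-1)w(P_{\mc{E}}+P_{\mc{F}})\|=\|(S-1)P_{\mc{E}}\|<\varepsilon\,.
\end{split}
\end{equation}
We apply Eq.~\eqref{near} to each factor of $S=w\,(wSw)\,w$. This gives $g_a\in G_a$ with
\begin{equation}
\|S-g_3g_2g_1\|\le8\varepsilon+4\varepsilon+8\varepsilon<\rho\,.
\end{equation}
By Eq.~\eqref{norm}, $S(g_3g_2g_1)^{-1}\in G_6G_5G_4$, so that $S\in G_6\cdots G_1$. Such operators $S$ are dense in $\mc{O}$. Hence Eq.~\eqref{six} implies that $\mc{R}(s',s)$ contains the open set
\begin{equation}
\mc{V}=T_W(s',t_6)\,\tilde T(t_6,t_1)\;\mc{O}\;T_W(t_1,s)\,,
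\end{equation}
which contains $B$.

This is our second intermediate result. \emph{Given $[s,s']$, $R$, $k$ and $\mc{N}$, there are a nonnegative $W\in C_c^\infty(\R^d\times(s,s'))$ with $\|W\|_{C^k}\le2^{-k}$, and an open set $\mc{V}\subset\UU$ that meets $\mc{N}$, with the following property. Every element of $\mc{V}$ is a limit of propagators $T_{W+V}(s',s)$, where $V\ge0$ and $V\in C_c^\infty(\{|q|>R\}\times(s,s'))$.}

\section{Engineering an exact protocol with smooth auxiliary fields\label{sec:eng}}

We now combine infinitely many stages, following the successive approximations in Banach's proof of the open mapping theorem. Each stage must be accurate enough that the next one can correct its error. Stage $j=0,1,2,\dots$ occupies the interval $[s_j,s_{j+1}]$, where $s_j=(1-2^{-j})\tau$.

First we prepare the stages $j\ge1$. For each of them in turn, we apply Sec.~\ref{sec:ext} with $R=k=j$ and a neighborhood $\mc{N}_j$ of $T_0(s_{j+1},s_j)$. This gives $W_j$, $\mc{V}_j$, and an element $B_j\in\mc{V}_j\cap\mc{N}_j$. Put $\Theta_0=1$ and $\Theta_j=B_j\Theta_{j-1}$. We choose $\mc{N}_j$ so small that
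\begin{equation}
\dist\big(T_0(\tau,s_{j+1})\Theta_j\,,\,T_0(\tau,s_j)\Theta_{j-1}\big)<2^{-j}\,.
\end{equation}
This is possible because the left side vanishes when $B_j=T_0(s_{j+1},s_j)$. Since $\UU$ is complete and $T_0(\tau,s_j)\to1$, the products $\Theta_j$ converge to a unitary $\Theta$. Given the target $S$, we define the waypoints
\begin{equation}
S_j=\Theta_j\Theta^{-1}S\,,\qquad\text{so that}\qquad S_{j+1}S_j^{-1}=B_{j+1}\in\mc{V}_{j+1}\,,\qquad S_j\to S\,.
\end{equation}

Next we choose the potential $V_j$ of each stage. Let $X_j$ denote the propagator from time $0$ to $s_{j+1}$. We require
\begin{equation}
\label{induct}
\dist(X_j,S_j)<2^{-j}\,,\qquad S_{j+1}X_j^{-1}\in\mc{V}_{j+1}\,.
\end{equation}
Both conditions are open in $X_j$, and both hold for $X_j=S_j$. It is therefore enough to approximate $S_j$ arbitrarily well. For $j=0$, this is achieved by a nonnegative $V_0\in C_c^\infty(\R^d\times(0,s_1))$, according to Sec.~\ref{sec:lens}. For $j\ge1$, the previous step ensures that $S_jX_{j-1}^{-1}\in\mc{V}_j$. By Sec.~\ref{sec:ext}, there is then a nonnegative $V_j\in C_c^\infty(\{|q|>j\}\times(s_j,s_{j+1}))$ for which
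\begin{equation}
X_j=T_{W_j+V_j}(s_{j+1},s_j)\,X_{j-1}
\end{equation}
is as close to $S_j$ as we wish. This completes the induction, and $X_j\to S$.

The auxiliary potential is
\begin{equation}
\label{V}
V=V_0+\sum_{j\ge1}W_j+\sum_{j\ge1}V_j\,.
\end{equation}
The first sum converges uniformly with all its derivatives. The second has only finitely many nonzero terms on any bounded region of space. Hence $V$ is smooth on $\R^d\times\R$, including at $t=\tau$, and properties (i) and (ii) hold by construction.

To verify (iii), take $\phi\in C_c^\infty(\R^d)$. The potential $U+V$ is bounded on the support of $\phi$ for $0\le t\le\tau$. Equation~\eqref{comp} with constant $\phi$ thus gives
\begin{equation}
\label{tail}
\big|\bra{\phi}\,T_V(t,0)-X_j\,\ket{\psi}\big|\le C_\phi\,(\tau-s_{j+1})\,\|\psi\|\,,\qquad s_{j+1}\le t<\tau\,,
\end{equation}
with $C_\phi$ independent of $j$ and $t$. Therefore $T_V(t,0)\to S$ weakly as $t\uparrow\tau$. Because $S$ is unitary, the convergence is strong.

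For (iv), fix $j$. When $\ell$ is large, the truncated potential coincides with $V$ up to time $s_{j+1}$, and it coincides with $V$ on the support of $\phi$ at all times. Its propagator therefore also obeys Eq.~\eqref{tail}, now up to and including $t=\tau$. Letting first $\ell\to\infty$ and then $j\to\infty$ gives weak, and hence strong, convergence to $S$. The proof of the main result is complete.

\section{Local shortcuts for arbitrary trapping potentials\label{sec:trap}}

Let $U_{\rm i}$ and $U_{\rm f}$ be any smooth potentials on $\R^d$ that tend to $+\infty$ at infinity. Their spectra are discrete, and we choose orthonormal eigenbases $\ket{n(0)}$ and $\ket{n(\tau)}$ in order of increasing energy. Join the two traps by any admissible $H_0(t)$, for instance that of appendix \ref{app:adm}, and apply the main result to
\begin{equation}
S=\sum_ne^{i\theta_n}\ket{n(\tau)}\bra{n(0)}\,,
\end{equation}
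with arbitrary phases $\theta_n$. We obtain a single smooth potential $V\ge0$ for which
\begin{equation}
\label{sta}
T_V(\tau,0)\ket{n(0)}=e^{i\theta_n}\ket{n(\tau)}\qquad\text{for all }n\,.
\end{equation}
Thus the three properties of the scale-invariant protocol \eqref{djc} can be achieved together for every pair of such traps. No gap condition, symmetry or integrability is required. By linearity, Eq.~\eqref{sta} also covers superpositions and thermal states.

Whenever the counterdiabatic evolution generated by Eq.~\eqref{cd} is defined, we may apply the main result on each interval of a finite partition of $[0,\tau]$. The resulting smooth potential reproduces that evolution exactly at every time of the partition, including all dynamical and geometric phases. Agreement at all times cannot be expected. A real eigenfunction multiplied by a global phase carries no current, so its density cannot change under the action of a potential.

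\paragraph*{Example -- the tilted double well}
References~\cite{JDPS,patra} study the potential $U=q^4-16q^2+\lambda(t)q$ as its tilt is reversed. This driving is not scale-invariant. In the simulation reported in Ref.~\cite{patra}, a fast-forward potential designed for the level $n=17$ transfers that level with probability $0.91$. The Hamiltonians have a common form domain, so they are admissible by the theorem quoted in appendix \ref{app:adm}. Equation~\eqref{sta} therefore gives one potential that transfers all levels with probability one. The same conclusion holds for the deformation of a harmonic trap into this double well, or into a chaotic two-dimensional trap.

\paragraph*{Growth of the auxiliary field}
The support of the potential \eqref{V} spreads to infinity as $t\uparrow\tau$. In general this cannot be avoided. Take $d=1$ and $U=\omega(t)^2q^2/2$, and suppose that the auxiliary force $-\partial_qV$ is bounded, as it would be if the support of $V$ were bounded. Heisenberg's equations for $z=(q,p)$ give $z(\tau)=Mz(0)+b$, where $M$ is the classical transfer matrix of the unassisted trap and the components of $b$ are bounded operators. In the $n$th eigenstate, the symmetrized second moments of $z$ form the matrix $(n+\frac12)\Sigma$, with $\Sigma={\rm diag}(1/\omega,\omega)$. The term $b$ changes these moments only by $O(\sqrt n)$. Equation~\eqref{sta} for large $n$ then forces $M\Sigma(0)M^T=\Sigma(\tau)$, which means that the unassisted process is already a shortcut. For every other ramp the force must be unbounded, as it is in Eq.~\eqref{djc}.

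\paragraph*{Comparison with classical driving}
The protocol \eqref{djc} can be derived by canonical transformations \cite{DJC}. Equation~\eqref{sta} has no such classical counterpart when $d\ge2$. A canonical transformation that maps an energy shell onto another one maps orbits to orbits, because the orbits are determined by the shell and the symplectic form. All orbits of the isotropic planar oscillator are closed, whereas an oscillator with an irrational frequency ratio has only two closed orbits on each shell. No smooth Hamiltonian flow, local or not, maps a shell of the first trap onto a shell of the second. Our proof relies on the quantum property (a), by which only finitely many independent states linger in a bounded region.

\section{Multi-particle quantum systems\label{sec:multi}}

For $N$ noninteracting particles in the potential $U+V$, the propagator from $0$ to $\tau$ is $S^{\otimes N}$. Every configuration of occupation numbers is therefore transferred exactly, for bosons and fermions alike. The potential depends neither on $N$ nor on the temperature, and the distribution of work is exactly that of a process without transitions.

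The same potential works for the Tonks-Girardeau gas in one dimension. Its wavefunctions are obtained from those of free fermions by multiplication with $\prod_{j<k}{\rm sgn}(q_j-q_k)$ \cite{girardeau}, also in a time-dependent potential \cite{wright}. Hence every many-body eigenstate of this strongly interacting gas is transferred exactly between two arbitrary smooth confining traps.

The result cannot extend to general interactions if only one-body potentials are available. Let the particles interact through a pair potential bounded by $w_0$. By Duhamel's formula, the propagator differs in norm from a product $T^{\otimes N}$ by at most $\tau w_0N(N-1)/2$, whatever the one-body potential. A product leaves the spectrum of the one-body density matrix unchanged. Let $n_{\rm i}$ and $n_{\rm f}$ be the largest eigenvalues of this matrix, normalized to unit trace, in the initial and target states. Since these eigenvalues differ by no more than the distance between two state vectors, an exact transfer requires
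\begin{equation}
\tau\ge\frac{2\,|n_{\rm f}-n_{\rm i}|}{N(N-1)\,w_0}\,.
\end{equation}
The interacting protocols of Ref.~\cite{DJC} preserve this spectrum. They are not affected by the bound, and they are not contained in our result.

\section{Concluding remarks\label{sec:con}}

We have shown that exact, local and state-independent shortcuts to adiabaticity do not depend on scale invariance. They exist for any two smooth confining traps, in any dimension and for any duration. They are a special case of a complete description of what a potential can do to one particle: the propagators generated by smooth, repulsive auxiliary potentials fill the whole unitary group.

Two facts underlie this result. Masks and lenses in the exterior of a ball approximate any operation there. Six such operations approximate an open set of evolutions of the whole system, because the states confined to the ball at different times are independent and, apart from finitely many directions, nearly orthogonal. Corrections can thus be moved to infinity, which keeps the potential smooth.

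Unlike Eq.~\eqref{djc}, our potential is not given in closed form. The proof supplies no bound on its amplitude or its gradients, and we do not propose it as a practical pulse sequence. Nor does it cover nonlinear equations of motion. By property (iv), bounded truncations of the one potential achieve any accuracy on any finite set of levels, but we have no rate of convergence. What remains open is the cost of such shortcuts. In particular, it would be useful to know for which pairs of traps the auxiliary potential can be chosen to grow only polynomially.

\appendix

\section{Focusing in an arbitrary trap\label{app:lens}}

Here we prove Eq.~\eqref{focus}. Let $\phi\in C_c^\infty(D)$, so that $L_\kappa\phi=e^{-i\kappa x^2/2}\phi$. Free evolution for a time $\theta/\kappa$ after the lens, with $0\le\theta\le1$, produces $\phi_\theta=K_\theta\phi$, where $K_\theta=e^{-i\theta p^2/2\kappa}e^{-i\kappa x^2/2}$. We have
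\begin{equation}
K_\theta^\dagger xK_\theta=(1-\theta)x+\theta p/\kappa\equiv x_\theta\,,\qquad K_\theta^\dagger pK_\theta=p-\kappa x\,.
\end{equation}
For $g\in C_c^\infty(\R^d)$, the operator $g(x_\theta)$ converges strongly to $g((1-\theta)x)$ as $\kappa\to\infty$. This follows from the Fourier representation of $g$ and the strong continuity of phase-space translations.

Choose $\zeta(x)\in C_c^\infty(\R^d)$ equal to one on a neighborhood of the ball $|x|\le2|c|$, which contains $D$. For each $\theta$,
\begin{equation}
\begin{split}
\|(1-\zeta)\phi_\theta\|&=\|(1-\zeta(x_\theta))\phi\|\to0\,,\\
\kappa^{-1}\|(\partial_j\zeta)\,p_j\phi_\theta\|&=\|(\partial_j\zeta)(x_\theta)\,(p_j/\kappa-x_j)\phi\|\to\|(\partial_j\zeta)((1-\theta)x)\,x_j\phi\|=0\,.
\end{split}
\end{equation}
The second expression is bounded uniformly in $\theta$ and $\kappa\ge1$. We now use Eqs.~\eqref{comp} and \eqref{cut} with $\tilde H=p^2/2$ and $\td r=\td\theta/\kappa$. The terms $\zeta U\phi_\theta$ and $(\Delta\zeta)\phi_\theta$ are bounded and contribute $O(1/\kappa)$. The gradient term contributes $o(1)$ by dominated convergence. Hence $T_0(r_1,r_2)L_\kappa\phi=\phi_1+o(1)$, and the free kernel gives
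\begin{equation}
\phi_1(x)=\Big(\frac{\kappa}{2\pi i}\Big)^{d/2}\int\td y\;e^{i\kappa(x-y)^2/2}\,e^{-i\kappa y^2/2}\,\phi(y)=(\kappa/i)^{d/2}\,e^{i\kappa x^2/2}\,\hat\phi(\kappa x)\,.
\end{equation}
The second line of Eq.~\eqref{focus} follows from the same argument backward in time, with $\kappa$ replaced by $-\kappa$.

\section{Independence of the interior subspaces\label{app:ind}}

This appendix proves properties (a) and (b) of Sec.~\ref{sec:ext}. They extend to several times, and to a background potential, the uncertainty principle of Amrein and Berthier for two projections \cite{amrein}.

Let $F_\nu(t,s)$ be the propagator of $p^2/2+\nu\,\eta U$. By the Dyson series it is an entire function of $\nu$ with values in the bounded operators. Up to a global phase, $\tilde T=F_{1-\mu}$. Duhamel's formula reads
\begin{equation}
PF_\nu(t,s)P=PF_0(t,s)P-i\nu\int_s^t\td r\;\big[PF_0(t,r)\,\eta U(r)\big]\,F_\nu(r,s)P\,.
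\end{equation}
For $t\ne s$ and $r\ne t$, the first term and the operator in brackets have bounded kernels of compact support. They are therefore compact. If $\psi_n\to0$ weakly, the integrand applied to $\psi_n$ is uniformly bounded and tends to zero in norm for each $r\neq t$. By dominated convergence the integral is compact as well. This proves (a).

Consider the operator matrix $\Gamma(\nu)$ with entries $PF_\nu(t_a,t_b)P$, acting on six copies of the range of $P$. It is entire in $\nu$ and equals the identity plus a compact operator. For real $\nu$,
\begin{equation}
\Gamma(\nu)=J^\dagger J\,,\qquad J(f_1,\dots,f_6)=\sum_bF_\nu(t_1,t_b)f_b\,.
\end{equation}
Property (b) thus holds whenever $\Gamma(1-\mu)$ is invertible. By the analytic Fredholm theorem (Theorem VI.14 of Ref.~\cite{RS}), an entire family of this form is either nowhere invertible, or invertible outside a set without accumulation points. By the Fredholm alternative, it suffices to show that $J$ is injective at $\nu=0$.

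Suppose that $J(f_1,\dots,f_6)=0$ at $\nu=0$. In momentum space,
\begin{equation}
\sum_be^{it_bk^2/2}\,\hat f_b(k)=0\,,\qquad k\in\R^d\,.
\end{equation}
Assume that not all $f_b$ vanish, and let $a$ be the largest index with $f_a\ne0$. Choose a real unit vector $e$ for which $z\mapsto\hat f_a(ze)$ is not identically zero. Since the $f_b$ are supported in $|q|\le R$, each $\hat f_b(ze)$ is entire in $z$ and bounded by a constant times $e^{R|z|}$. For all complex $z$ we then have
\begin{equation}
\hat f_a(ze)=-\sum_{b<a}e^{-i(t_a-t_b)z^2/2}\,\hat f_b(ze)\,.
\end{equation}
On the line $z=re^{-i\pi/4}$, with $r$ real, the prefactors equal $e^{-(t_a-t_b)r^2/2}$. Thus $g(r)=\hat f_a(re^{-i\pi/4}e)$ is an entire function of exponential type with Gaussian decay on the real axis. By the Paley-Wiener theorem its Fourier transform has compact support. By the Gaussian decay, that transform is also entire. It must therefore vanish, and so must $g$. This contradiction proves the injectivity.

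\section{An admissible process between any two traps\label{app:adm}}

Let $U_{\rm i}$ and $U_{\rm f}$ be smooth and tend to $+\infty$ at infinity. After adding a constant, we may assume that both are at least one. Let $\lambda(t)$ be smooth, equal to zero for $t\le0$ and to one for $t\ge\tau$, and strictly increasing in between. We show that $U=(1-\lambda)U_{\rm i}+\lambda U_{\rm f}$ is admissible, even if the two traps grow at different rates.

We use Kisy\'nski's theorem \cite{kisynski,simon}. Suppose that self-adjoint operators $H(t)$, locally uniformly bounded below, have a common form domain, and that their forms are twice continuously differentiable in $t$ as bounded forms on that domain. Then they generate a strongly continuous unitary propagator. It maps the domain of $H(s)$ onto that of $H(t)$, and for such initial states the Schr\"odinger equation holds strongly and $\frac{\td}{\td t}\langle H\rangle=\langle\dot H\rangle$.

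The theorem applies for $0<t<\tau$, where the form domain consists of the states with finite $\langle p^2+U_{\rm i}+U_{\rm f}\rangle$. It remains to extend the propagator to the endpoints. Fix $s\in(0,\tau)$. For $\phi\in C_c^\infty(\R^d)$, Eq.~\eqref{comp} gives
\begin{equation}
\|T_0(s,t)\phi-T_0(s,t')\phi\|\le C_\phi\,|t-t'|\,.
\end{equation}
Hence $T_0(s,t)$ converges strongly as $t\uparrow\tau$, and its adjoint $T_0(t,s)$ converges weakly. For a dense set of initial states, the mean energy $E(t)$ satisfies
\begin{equation}
\dot E=\dot\lambda\,\langle U_{\rm f}-U_{\rm i}\rangle\le\frac{\dot\lambda}{\lambda}\,E\,.
\end{equation}
Thus $E/\lambda$ does not increase, and $\langle p^2+U_{\rm f}\rangle$ stays bounded as $t\uparrow\tau$. By Rellich's criterion the state remains in a compact subset of $L^2$, so the weak convergence is strong. Since both $T_0(t,s)$ and its adjoint converge strongly, the limit is unitary. The endpoint $t=0$ is treated in the same way, with the roles of $(\lambda,U_{\rm f})$ and $(1-\lambda,U_{\rm i})$ exchanged.

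\end{document}
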